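\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Ai}{\mathcal{A}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\Ni}{\mathcal{N}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\dt}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\indi}{\mathbf{1}}

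\title{The spectrum of stable super-Brownian motion\\ through jumps and clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Balan\c{c}a and Mytnik on super-Brownian motion with stable branching. The theorem gives the spectrum of singularities simultaneously at all times, and the dimension of the exceptional times at which smaller exponents occur. We obtain the upper bounds from the jumps of the process and the lower bounds from its Poisson cluster representation. The proof covers every dimension and the endpoint exponents. It uses neither the L\'evy snake nor the multifractal analysis of stable trees.
\end{abstract}

\section{Introduction and main results}

Let $d\geq1$ and $\gamma\in(1,2)$. Stable super-Brownian motion is the c\`adl\`ag Markov process $(X_t)_{t\geq0}$, with values in the finite measures on $\R^d$ under the weak topology, whose log-Laplace equation is
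\begin{equation}\label{eq:pde}
  \partial_t u=\Delta u-u^\gamma .
\end{equation}
We start it from a deterministic finite measure $\mu\neq0$, and we write throughout
\[
  \beta:=\gamma-1,\qquad h_*:=\min(d,2/\beta).
\]

The geometry of $X$ at a fixed time is well understood. The measure $X_t$ has a density exactly when $d<2/\beta$ \cite{Fle}, and on survival its support has Hausdorff dimension $h_*$ \cite{Del,DLG05}. Unusually large local masses are measured by the pointwise H\"older exponent and its level sets,
\[
  \alpha_{X_t}(x):=\liminf_{r\to0}\frac{\log X_t(B(x,r))}{\log r}\in[0,\infty],
  \qquad E(h,X_t):=\{x\in\R^d:\alpha_{X_t}(x)=h\}.
\]
For quadratic branching, the multifractal structure was studied by Perkins and Taylor \cite{PT}. For stable branching, Berestycki, Berestycki and Schweinsberg \cite{BBS} found the spectrum of the genealogical tree at a fixed level, and Balan\c{c}a \cite{Bal} at all levels at once. Mytnik and Wachtel \cite{MW} found the spectrum of the one-dimensional density at a fixed time.

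Our purpose is to give a simpler proof of the following result, which is Theorem~1 of Balan\c{c}a and Mytnik \cite{BM}. We use the convention $\dimH\emptyset=-\infty$, so a set of dimension zero is non-empty.

\begin{theorem}[Balan\c{c}a and Mytnik]\label{th:main}
With probability one, the following hold.
\begin{enumerate}[(a)]
\item If $d\geq2$, then for every $t>0$ and every open $V\subset\R^d$ with $X_t(V)>0$,
\[
  \dimH\bigl(E(h,X_t)\cap V\bigr)=\gamma h-2
  \qquad\text{for all }h\in\bigl[\tfrac2\gamma,\tfrac2{\gamma-1}\bigr]\cap[0,d).
\]
\item If $d\geq1$, then
\[
  \dimH\{t>0:E(h,X_t)\neq\emptyset\}=\frac{\gamma h}2
  \qquad\text{for all }h\in\bigl[0,\tfrac2\gamma\bigr)\cap[0,d).
\]
For all such $h$ and all $t>0$, the set $E(h,X_t)$ is empty or has dimension zero.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{BM}, the only earlier one we know of, transfers the results of the fifty-page paper \cite{Bal} from the stable tree to $\R^d$. The transfer needs a local nondeterminism property of tree-indexed Brownian motion, moment bounds in the manner of Kaufman \cite{Kau}, and the inner details of the measures built in \cite{Bal}. We use no result of either paper. Our inputs are the standard descriptions of $X$ recalled in Section~\ref{ssec:process} and one classical Tauberian theorem. Theorems 2 and 3 of \cite{BM}, on prescribed sets of times and on supports, are not treated here.
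\end{remark}

\begin{remark}
The formulas have a simple origin. Jumps of mass at least $r^h$ occur at a rate of order $r^{-\gamma h}$, and each stays in a ball of radius $r$ for a time of order $r^2$. So about $r^{2-\gamma h}$ such balls are present at a given time. When this number is small, they occupy about $r^{-\gamma h}$ time intervals of length $r^2$.

Two observations make this count rigorous at all times. First, the mass near a point is dominated by a martingale whose jump intensity is controlled by the martingale itself. It therefore cannot become large without one large jump (Lemma~\ref{lem:jump}). Second, a cube of side $r$ with slightly more mass than $r^{2/\beta}$ emits many independent clusters, and a single well-spread cluster is enough to continue a Cantor construction (Lemma~\ref{lem:spread}). So a fixed-time estimate that holds only with positive probability can be used on a very fine grid of times.
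\end{remark}

\begin{remark}
Several ideas are borrowed. Reading pointwise regularity from nearby jumps goes back to Jaffard \cite{Jaf} for L\'evy processes, and to \cite{MP,FMW,MW} for densities of stable superprocesses. The exponential bounds in Lemmas \ref{lem:jump} and \ref{lem:persist} are variants of \cite[Lemmas 2.3 and 2.4]{FMW}. Clusters are a classical tool for studying supports \cite{DP}. Cantor subsets of limsup sets, built along very sparse scales, appear in \cite{Jaf,BV,EP} and in \cite{Bal}. As in \cite{BM}, an exact exponent is isolated by a measure that does not charge the smaller exponents.
\end{remark}

Section~\ref{sec:prelim} recalls the descriptions of $X$ that we need, states the main proposition and proves two preliminary lemmas. The proposition is proved in Section~\ref{sec:prop}, with the upper bounds first. Theorem~\ref{th:main} is deduced in Section~\ref{sec:final}.

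\section{Notations and preliminary properties}\label{sec:prelim}

For an integer $n\geq0$, put $r_n:=2^{-n}$ and $\T_n:=\{0,r_n^2,2r_n^2,\dots\}$. Let $\Di_n$ be the set of half-open dyadic cubes of side $r_n$, which we say have \emph{level} $n$. The one containing $x$ is $Q_n(x)$. The letters $c,C$ denote positive deterministic constants. They may depend on fixed parameters, but not on the level, cube or time under consideration.

Let $p_v$ and $P_v$ be the heat kernel and the semigroup of $\Delta$, and let $\|\cdot\|$ be the supremum norm. For $n\geq1$ and fixed $L$,
\begin{equation}\label{eq:heat}
  p_v(y)\leq C\max(\sqrt v,|y|)^{-d},\qquad
  \int_0^L\min\bigl(1,r_n^dv^{-d/2}\bigr)^\beta\,\dt v\leq Cn\,r_n^{\beta h_*}.
\end{equation}
For the second bound, split the integral at $r_n^2$. The factor $n$ is needed only when $d\beta=2$.

\subsection{Jumps and clusters of stable super-Brownian motion}\label{ssec:process}

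General references for this subsection are \cite{Daw,Li}. Let $(\Fi_t)$ be the usual filtration of $X$. For bounded measurable $\varphi\geq0$, the meaning of \eqref{eq:pde} is that
\begin{equation}\label{eq:laplace}
  \E\bigl[\e^{-\bk{X_{s+v},\varphi}}\bigm|\Fi_s\bigr]=\e^{-\bk{X_s,V_v\varphi}},\qquad
  V_v\varphi=P_v\varphi-\int_0^vP_{v-u}\bigl((V_u\varphi)^\gamma\bigr)\,\dt u,
\end{equation}
where $V_v\varphi\geq0$ is the unique locally bounded solution. Thus $V_v\varphi\leq P_v\varphi$, and inserting this in the integral gives
\begin{equation}\label{eq:linear}
  (1-v\|\varphi\|^\beta)\,P_v\varphi\leq V_v\varphi\leq P_v\varphi .
\end{equation}
The total mass is a non-negative martingale, so $X^*:=\sup_tX_t(\R^d)$ is a.s.\ finite.

\medskip\noindent\textbf{Jumps.}
We use the martingale decomposition of $X$; see \cite[Section 6.1]{Daw} or \cite[Chapter 7]{Li}, and \cite[Lemma 1.6]{FMW} for the present form. Every discontinuity has the form $X_s-X_{s-}=m\delta_y$, and we call $(s,y,m)$ a \emph{jump}. The point measure $\Ni$ of the jumps has compensator
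\begin{equation}\label{eq:comp}
  \widehat\Ni(\dt s,\dt y,\dt m)=c_\gamma\,\dt s\,X_s(\dt y)\,m^{-1-\gamma}\dt m,
  \qquad c_\gamma:=\gamma\beta/\Gamma(2-\gamma).
\end{equation}
If $\varphi\in C_b^2(\R^d)$ is non-negative and $f_s=P_{T-s}\varphi$, then a.s., for all $t\leq T$,
\begin{equation}\label{eq:green}
  \bk{X_t,f_t}=\bk{\mu,f_0}+\int_{(0,t]\times\R^d\times(0,\infty)}m f_s(y)\,(\Ni-\widehat\Ni)(\dt s,\dt y,\dt m).
\end{equation}

Fix an open ball $B$. The set $\{(s,y,m):y\in B,\ X_{s-}(B)=0\}$ is predictable and $\widehat\Ni$-null, so a.s.\ it contains no jump. Hence $X_t(B)>0$ implies $X_{t-}(B)>0$. By the portmanteau theorem, a.s., for all $t>0$ and all open balls $B$ with rational centre and radius,
\begin{equation}\label{eq:left}
  X_t(B)>0\quad\Longrightarrow\quad\liminf_{u\uparrow t}X_u(B)>0 .
\end{equation}

\medskip\noindent\textbf{Clusters.}
When $X_0=\delta_0$, the random measure $X_1$ is infinitely divisible and vanishes with positive probability. Its canonical representation (see \cite{Daw,Li}) therefore gives a finite measure $\Nb$ on the non-zero finite measures such that
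\begin{equation}\label{eq:canonical}
  V_1\varphi(0)=\int\bigl(1-\e^{-\bk{\eta,\varphi}}\bigr)\,\Nb(\dt\eta).
\end{equation}
Replacing $\varphi$ by $\lambda\varphi$ and letting $\lambda\downarrow0$ gives $\int\bk{\eta,\varphi}\,\Nb(\dt\eta)=P_1\varphi(0)$.

Let $U:=(0,\frac14)^d$. Given a level $n$ and a time $0<v\leq2r_n^2$, put $\Phi_x(y):=x+\sqrt v\,S_xy$. Here $S_x$ is the diagonal matrix with entries $\pm1$ that points each coordinate from $x$ towards the centre of $Q_n(x)$, with ties resolved by $+1$. Then
\[
  \Phi_x(U)\subset Q_n(x).
\]
The scaling and symmetries of \eqref{eq:pde} give $V_v\varphi(x)=v^{-1/\beta}V_1(v^{1/\beta}\varphi\circ\Phi_x)(0)$. Comparing Laplace functionals, we see that, conditionally on $\Fi_s$,
\begin{equation}\label{eq:cluster}
  X_{s+v}\overset{\text{law}}{=}v^{1/\beta}\sum_i\eta_i\circ\Phi_{x_i}^{-1},
\end{equation}
where $(x_i,\eta_i)$ is a Poisson process with intensity $v^{-1/\beta}X_s(\dt x)\,\Nb(\dt\eta)$.

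\medskip
We can now state the main proposition. Put
\[
  \Ai:=\gamma^{-1}\Q\cap(0,h_*),\qquad F(a,t):=\{x\in\R^d:\alpha_{X_t}(x)<a\}.
\]
The countable set $\Ai$ is dense in $(0,h_*)$, and it contains $2/\gamma$ when $d\geq2$.

\begin{proposition}\label{prop:main}
With probability one, the following hold.
\begin{enumerate}[(i)]
\item For all $a\in\Ai$ and $t>0$, we have $F(a,t)\subset\limsup_jW_j$, where $W_j$ is a union of at most $j^2(2+r_j^{2-\gamma a})$ closed balls of radius $r_j$. Moreover,
\[
  \dimH\{t>0:F(a,t)\neq\emptyset\}\leq\gamma a/2 .
\]
\item Let $d\geq2$, $t>0$ and $h\in[2/\gamma,h_*]$, and let $V$ be open with $X_t(V)>0$. Some compact subset of $\{x\in V:\alpha_{X_t}(x)\leq h\}$ carries a probability measure $\nu$ that vanishes on sets of dimension less than $\gamma h-2$ and satisfies $\sup_x\nu(\overline B(x,r_j))=O(j^{-4})$.
\item Let $0\leq h<\min(2/\gamma,d)$. Some compact subset of $\{t>0:\alpha_{X_t}(x)\leq h\text{ for some }x\}$ carries a probability measure $\nu$ that vanishes on sets of dimension less than $\gamma h/2$.
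\end{enumerate}
\end{proposition}

\subsection{Two estimates on a single cluster}

We use the following Tauberian theorem \cite[Theorem 8.1.6]{BGT}. Let $Z\geq0$ be integrable and $\gamma\in(1,2)$. If $\E[\e^{-\lambda Z}-1+\lambda Z]\sim c\lambda^\gamma$ as $\lambda\downarrow0$, with $c>0$, then $\Pr(Z>z)\sim c'z^{-\gamma}$ as $z\to\infty$, with $c'>0$.

\begin{lemma}\label{lem:cluster}
\begin{enumerate}[(i)]
\item $\Nb(\eta(U)\geq z)\geq cz^{-\gamma}$ for all $z\geq1$.
\item Let $0<D<h_*$. There are a constant $C$ and a set $\Sigma$ with $\Nb(\Sigma)>0$ such that every $\eta\in\Sigma$ satisfies $\eta\geq C^{-1}\xi$ for some probability measure $\xi$ on $U$ with $\xi(A)\leq C(\diam A)^D$ for all Borel sets $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(z):=\e^{-z}-1+z$. By \eqref{eq:laplace} and \eqref{eq:canonical},
\begin{equation}\label{eq:g}
  \int g(\bk{\eta,\varphi})\,\Nb(\dt\eta)=\int_0^1P_{1-v}\bigl((V_v\varphi)^\gamma\bigr)(0)\,\dt v .
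\end{equation}

(i) Take $\varphi=\lambda\indi_U$. By \eqref{eq:linear}, the right side is asymptotic to $c\lambda^\gamma$ as $\lambda\downarrow0$, with $c>0$. Apply the Tauberian theorem to $\eta(U)$ under the normalisation of $\Nb$.

(ii) Take $\varphi=r_j^{-D}\indi_Q$ with $Q\in\Di_j$ and $j\geq1$. Since $(V_v\varphi)^\gamma\leq\|P_v\varphi\|^\beta P_v\varphi$, the right side of \eqref{eq:g} is at most $Cj\,r_j^{\beta h_*-\gamma D}P_1\indi_Q(0)$ by \eqref{eq:heat}. Also $g(z)\geq z/\e$ for $z\geq1$. Summing over $Q$ gives
\[
  \int\eta\bigl(\{x:\eta(Q_j(x))\geq r_j^D\}\bigr)\,\Nb(\dt\eta)\leq Cj\,r_j^{\beta(h_*-D)},
\]
which is summable in $j$. Hence $\Nb$-a.e.\ $\eta$ is carried by the increasing union of the sets
\[
  G_k(\eta):=\{x:\eta(Q_j(x))\leq k\,r_j^D\text{ for all }j\geq0\},\qquad k\geq1 .
\]
As $\Nb(\eta(U)>0)>0$, the set $\Sigma:=\{\eta:\eta(U\cap G_k(\eta))\geq1/k\}$ has positive measure for some $k$. For $\eta\in\Sigma$, let $\xi$ be the normalised restriction of $\eta$ to $U\cap G_k(\eta)$. Then $\eta\geq\xi/k$, and $\xi(Q)\leq k^2r_j^D$ for all $j\geq0$ and $Q\in\Di_j$. The bound for general $A$ follows.
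\end{proof}

\subsection{A mass distribution principle}

This subsection is deterministic and takes place in $\R^q$. We will use it with $q=d$ and with $q=1$.

\begin{definition}
Let $\ell<\ell'$. A non-empty family of level-$\ell'$ subcubes of a level-$\ell$ cube is \emph{$D$-spread} if each dyadic cube of level $j\in[\ell,\ell']$ contains at most a proportion $(\ell')^2\,2^{-D(j-\ell)}$ of its members.
\end{definition}

\begin{lemma}\label{lem:cantor}
Let $\ell_k\geq4$ be integers with $\ell_k^{3/2}\leq\ell_{k+1}\leq\ell_k^2$, and let $D_k\geq\ell_k^{-1/2}$ converge to $D$. Consider a tree of dyadic cubes whose root has level $\ell_0$. Suppose that the children of each cube of generation $k$ form a $D_k$-spread family of its subcubes of level $\ell_{k+1}$.

Then the compact set of limit points of branches carries a probability measure $\nu$ that vanishes on sets of dimension less than $D$ and satisfies $\sup_x\nu(\overline B(x,r_j))=O(j^{-4})$.
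\end{lemma}

\begin{proof}
Choose a branch $Q^0\supset Q^1\supset\cdots$ by picking a uniform child at each step, and let $\nu$ be the law of its limit point. Let $R$ be a cube of level $j\in[\ell_k,\ell_{k+1})$. The event $Q^{k+1}\subset R$ determines $Q^1,\dots,Q^k$, so its probability is at most
\[
  2^{-S_j}\prod_{i=0}^k\ell_{i+1}^2\leq j^{12}\,2^{-S_j},
  \qquad S_j:=\sum_{i<k}D_i(\ell_{i+1}-\ell_i)+D_k(j-\ell_k).
\]
Here we used $\prod_{i\leq k}\ell_{i+1}\leq\ell_{k+1}^3\leq j^6$. A closed ball of radius $r_j$ meets the closures of at most $4^q$ cubes of level $j$, so its $\nu$-mass is at most $4^qj^{12}2^{-S_j}$.

Since $S_j/j\to D$, we have $\sup_x\nu(B(x,r))=O(r^{D'})$ for every $D'<D$. This gives the first claim. The second follows from $S_j\geq\sum_{i=\ell_0}^{j-1}i^{-1/2}\geq2\sqrt j-2\sqrt{\ell_0}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}: covers and Cantor sets}\label{sec:prop}

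In the proofs below we fix an integer $K\geq2$, and consider only spatial cubes contained in $[-K,K)^d$ and grid times in $[0,K]$. This loses nothing, because we may intersect the resulting almost sure events over all $K$. At level $n$ there are then at most $\e^{Cn}$ cubes and grid times.

\subsection{Upper bound estimates}

We first show that a small exponent always comes from large jumps nearby.

\begin{lemma}\label{lem:jump}
Let $a\in\Ai$. Almost surely, for all $t>0$ and $x\in F(a,t)$, there are infinitely many $j$ for which some jump $(s,y,m)$ satisfies
\begin{equation}\label{eq:near}
  0\leq t-s\leq r_j^2,\qquad|x-y|\leq r_j,\qquad m\geq r_j^a .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a martingale estimate.} Let $z$ be the centre of a cube of $\Di_n$, and let $T\in\T_n\cap[1/K,K]$. For $s\leq T$ put
\[
  f_s(y):=r_n^d\,p_{T+r_n^2-s}(y-z),\qquad M_s:=\bk{X_s,f_s},\qquad A_s:=\int_0^s\bk{X_u,f_u^\gamma}\,\dt u .
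\]
By \eqref{eq:comp} and \eqref{eq:green}, $M-M_0$ is the compensated sum of the jumps of $M$. These are positive, and their compensator is $c_\gamma\,\dt A_s\,b^{-1-\gamma}\dt b$. Put $\kappa:=nr_n^a$. We claim that, for large $n$, the event
\[
  H:=\{\text{for some }t\leq T,\ M_t\geq n^2\kappa\text{ and }M\text{ has no jump larger than }\kappa\text{ in }(0,t]\}
\]
has probability at most $\e^{-n^2/4}$.

Let $Y$ be the compensated sum of the jumps of $M$ of size at most $\kappa$. By It\^o's formula,
\[
  Z_s:=\exp\bigl(Y_s/\kappa-C_0\kappa^{-\gamma}A_s\bigr),\qquad C_0:=c_\gamma\int_0^1(\e^b-1-b)\,b^{-1-\gamma}\,\dt b,
\]
is a positive local martingale with $Z_0=1$. Let $\sigma$ be the first time that $M\geq n^2\kappa$. On $H$ no jump larger than $\kappa$ occurs in $(0,\sigma]$, and the compensation of such jumps only decreases $M$. Also $M_0\leq Cr_n^d$, and $a<d$. So, on $H$ and for large $n$,
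\[
  Y_\sigma\geq M_\sigma-M_0\geq n^2\kappa/2 .
\]
On the other hand, $\bk{X_u,f_u^\gamma}\leq M_u\|f_u\|^\beta$, and $M_u<n^2\kappa$ for $u<\sigma$. By \eqref{eq:heat} and $a<h_*$, for large $n$,
\[
  C_0\kappa^{-\gamma}A_\sigma\leq Cn^2\kappa^{-\beta}\,n\,r_n^{\beta h_*}\leq n^2/4 .
\]
Thus $Z_\sigma\geq\e^{n^2/4}$ on $H$, and the maximal inequality proves the claim. By Borel--Cantelli, a.s., for all large $n$, the event $H$ occurs for no pair $(z,T)$.

\emph{Step 2: locating the jump.} Let $t\in[1/K,K]$ and $x\in F(a,t)\cap[-K,K)^d$. There is $a'<a$ such that $X_t(B(x,r_n))\geq r_n^{a'}$ for infinitely many $n$. For such an $n$, let $z$ be the centre of $Q_n(x)$ and let $T$ be the first point of $\T_n$ with $T\geq t$. Then $f_t\geq c$ on $B(x,r_n)$, so $M_t\geq cr_n^{a'}\geq n^2\kappa$ if $n$ is large. By Step~1, some jump $(s,y,m)$ with $s\leq t$ satisfies $mf_s(y)>nr_n^a$.

Put $\rho:=\max(r_n,\sqrt{t-s},|x-y|)$. The first bound in \eqref{eq:heat} gives $f_s(y)\leq C(r_n/\rho)^d$. Since $a<d$ and $r_n\leq\rho$,
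\[
  X^*\geq m\geq cn\,r_n^{a-d}\rho^d\geq cn\,\rho^a .
\]
In particular $\rho\to0$ as $n\to\infty$. Define $j$ by $r_{j+1}<\rho\leq r_j$. Then $j\to\infty$, and \eqref{eq:near} holds for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i)]
Fix $a\in\Ai$. Let $I$ be a time interval of length $r_j^{\gamma a}$, and let $N_I$ count the jumps in $I$ with $m\geq r_j^a$. By \eqref{eq:comp}, the compensator $\Lambda_I$ of this count is at most $CX^*$. The exponential supermartingale of a counting process gives $\E\exp(N_I-(\e-1)\Lambda_I)\leq1$. Hence
\[
  \Pr(N_I>j^2,\ X^*\leq j)\leq\e^{-j^2+Cj}.
\]
Cover $[0,K]$ by consecutive intervals of this length and apply Borel--Cantelli. Almost surely, for all large $j$, every subinterval of $[0,K]$ of length $L$ contains at most
\begin{equation}\label{eq:count}
  j^2\bigl(2+Lr_j^{-\gamma a}\bigr)
\end{equation}
jumps with $m\geq r_j^a$.

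Given $t\leq K$ and a large $j$, let $W_j$ be the union of the balls $\overline B(y,r_j)$ over such jumps with $s\in[t-r_j^2,t]$. Lemma~\ref{lem:jump} and \eqref{eq:count} with $L=r_j^2$ give the first claim. Next take $L=K$. By Lemma~\ref{lem:jump} again, $\{t\in(0,K]:F(a,t)\neq\emptyset\}$ lies in the limsup of unions of $O(j^2r_j^{-\gamma a})$ intervals $[s,s+r_j^2]$. So its dimension is at most $\gamma a/2$.
\end{proof}

\subsection{Lower bound estimates}

\begin{definition}
A cube $Q\in\Di_n$ is \emph{$a$-heavy} at time $s\in\T_n$ if $X_s(Q)\geq r_n^a$. It is \emph{fertile} at time $s$ if $X_s(Q)\geq n^3r_n^{2/\beta}$.
\end{definition}

For fixed $a\in\Ai$ and large $n$, every $a$-heavy cube is fertile, because $a<2/\beta$. The next three lemmas show that the mass of a heavy cube persists, that enough mass creates a heavy cube, and that a fertile cube produces well-spread mass.

\begin{lemma}\label{lem:persist}
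Let $a\in\Ai$. Almost surely, for all large $n$, if $Q\in\Di_n$ is $a$-heavy at time $s\in\T_n$, then
\[
  X_t(B(x,nr_n))\geq r_n^a/n\qquad\text{for all }x\in\overline Q\text{ and }t\in[s,s+2r_n^2].
\]
\end{lemma}

\begin{proof}
Put $T:=s+2r_n^2$ and $\lambda:=(4r_n^2)^{-1/\beta}$. Take a continuous $\psi$ with $\indi_Q\leq\psi\leq1$ and $\psi\geq0$ that vanishes at distance at least $r_n$ from $Q$. By \eqref{eq:linear},
\[
  V_{T-s}(\lambda\psi)\geq\tfrac12\lambda P_{T-s}\psi\geq2c\lambda\quad\text{on }Q .
\]
By \eqref{eq:laplace}, $\exp(-\bk{X_t,V_{T-t}(\lambda\psi)})$ is a c\`adl\`ag martingale for $t\in[s,T]$. If $Q$ is $a$-heavy at time $s$, it starts below $\exp(-2c\lambda r_n^a)$. By the maximal inequality, except with conditional probability at most $\exp(-c\lambda r_n^a)$,
\[
  \bk{X_t,P_{T-t}\psi}\geq\lambda^{-1}\bk{X_t,V_{T-t}(\lambda\psi)}\geq cr_n^a\qquad\text{for all }t\in[s,T].
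\]
Since $\lambda r_n^a$ grows exponentially in $n$, Borel--Cantelli makes this hold for all large $n$ and all heavy pairs $(Q,s)$. Finally, the Gaussian tail gives $P_{T-t}\psi\leq\indi_{B(x,nr_n)}+C\e^{-c'n^2}$ for $x\in\overline Q$. The error $CX^*\e^{-c'n^2}$ is negligible compared with $r_n^a$.
\end{proof}

\begin{lemma}\label{lem:create}
Let $a\in\Ai$. Almost surely, the following holds for all large $n$. Let $R$ be a dyadic cube of level at most $n$, and let $J$ be a set of consecutive points of $\T_n$ with
\[
  r_n^{2-\gamma a}\sum_{u\in J}X_u(R)\geq n^2 .
\]
Then, for some $u\in J$, some level-$n$ subcube of $R$ is $a$-heavy at time $u+r_n^2$.
\end{lemma}

\begin{proof}
Let $H_u$ be the event that no level-$n$ subcube of $R$ is $a$-heavy at time $u+r_n^2$. Use \eqref{eq:cluster} with $s=u$ and $v=r_n^2$. A Poisson point with $x_i\in R$ and $\eta_i(U)\geq r_n^{a-2/\beta}$ makes $Q_n(x_i)$ heavy. By Lemma~\ref{lem:cluster}(i), the mean number of such points is at least
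\[
  \Lambda_u:=c\,r_n^{-2/\beta}\,r_n^{\gamma(2/\beta-a)}X_u(R)=c\,r_n^{2-\gamma a}X_u(R).
\]
Thus $\Pr(H_u\mid\Fi_u)\leq\e^{-\Lambda_u}$, and successive conditioning gives $\E\prod_{u\in J}\indi_{H_u}\e^{\Lambda_u}\leq1$. So the assertion fails for a given pair $(R,J)$ with probability at most $\e^{-cn^2}$. There are at most $\e^{Cn}$ pairs, and Borel--Cantelli applies.
\end{proof}

From now on we write $n':=n^2$. Then $r_n=r_{n'}^{1/n}$, so any fixed power of $r_n$ is $r_{n'}^{o(1)}$.

\begin{lemma}\label{lem:spread}
Let $0<D<h_*$. There is a constant $C_1$ such that, almost surely, the following holds for all large $n$. Suppose that
\begin{equation}\label{eq:setting}
  Q\in\Di_n\text{ is fertile at time }s\in\T_n,\qquad u\in\T_{n'}\cap\bigl[s+\tfrac12r_n^2,\,s+2r_n^2\bigr].
\end{equation}
Then there is a probability measure $\xi$ on $Q$ such that, for every dyadic cube $R$ of level $j\in[n,n']$,
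\begin{equation}\label{eq:xi}
  X_u(R)\geq C_1^{-1}r_n^{2/\beta}\,\xi(R),\qquad\xi(R)\leq C_1\,2^{-D(j-n)} .
\end{equation}
\end{lemma}

\begin{proof}
The existence of $\xi$ is a closed condition on finitely many masses $X_u(R)$, so it defines an event. Use \eqref{eq:cluster} with $v=u-s$, and take $\Sigma$ from Lemma~\ref{lem:cluster}(ii). Suppose that some Poisson point $(x_i,\eta_i)$ lies in $Q\times\Sigma$. Since $v$ is comparable to $r_n^2$, the image under $\Phi_{x_i}$ of the probability measure associated with $\eta_i$ satisfies \eqref{eq:xi}, and it is carried by $Q$. If $Q$ is fertile, the conditional probability that there is no such point is
\[
  \exp\bigl(-v^{-1/\beta}X_s(Q)\,\Nb(\Sigma)\bigr)\leq\e^{-cn^3}.
\]
There are at most $\e^{Cn^2}$ triples $(Q,s,u)$, and Borel--Cantelli applies.
\end{proof}

The rest of the argument is deterministic. We first build one generation of each Cantor set, in space and then in time.

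\begin{lemma}\label{lem:space}
Let $a\in\Ai$ and $0<D<\gamma a-2$. Almost surely, for all large $n$ and all $Q,s,u$ as in \eqref{eq:setting}, there is a $D$-spread family of level-$n'$ subcubes of $Q$ that are all $a$-heavy at time $u+r_{n'}^2$.
\end{lemma}

\begin{proof}
As $D<\gamma a-2<a<h_*$, we may take $\xi$ from Lemma~\ref{lem:spread}. Put $\theta:=2C_12^{-D(n'-n)}$. Call a subcube $R$ of $Q$ of level at most $n'$ \emph{charged} if $\xi(R)\geq\theta$. For large $n$ the cube $Q$ is charged, and no cube of level $n'$ is. Let $R_1,\dots,R_N$ be the minimal charged cubes, which are disjoint.

Every charged cube contains some $R_i$, so there are at most $n'N$ charged cubes. The maximal uncharged cubes partition $Q$, and each is one of the $2^d$ halvings of a charged cube. Therefore
\begin{equation}\label{eq:N}
  1=\xi(Q)\leq2^dn'N\theta .
\end{equation}

By \eqref{eq:xi}, $X_u(R_i)\geq r_n^{2/\beta}r_{n'}^D$. Since $D<\gamma a-2$, this gives $r_{n'}^{2-\gamma a}X_u(R_i)\geq(n')^2$ for large $n$. By Lemma~\ref{lem:create} at level $n'$ with $J=\{u\}$, each $R_i$ contains a cube $Q_i'\in\Di_{n'}$ that is $a$-heavy at time $u+r_{n'}^2$.

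Let $R$ have level $j\in[n,n']$. If $R$ contains $Q_i'$, then either $R\supset R_i$ or $R\subsetneq R_i$. The first case occurs for at most $\xi(R)/\theta$ indices, and the second for at most one. By \eqref{eq:N} and \eqref{eq:xi}, the proportion of the $Q_i'$ lying in $R$ is at most
\[
  \frac{1+\xi(R)/\theta}N\leq2^dn'\bigl(\theta+\xi(R)\bigr)\leq3C_12^dn'\,2^{-D(j-n)} .
\]
For large $n$ this is at most $(n')^22^{-D(j-n)}$.
\end{proof}

For $s\in\T_n$, put $I_n(s):=[s+r_n^2,s+2r_n^2)$. This is a dyadic interval of level $2n$.

\begin{lemma}\label{lem:time}
Let $a\in\Ai$ with $a<2/\gamma$, and let $0<D<\gamma a/2$. Almost surely, the following holds for all large $n$. If $Q\in\Di_n$ is fertile at time $s\in\T_n$ and $I_n(s)\subset[0,K]$, then $I_n(s)$ contains a $D$-spread family of intervals $I_{n'}(s')$ such that, at each of the times $s'$, some level-$n'$ subcube of $Q$ is $a$-heavy.
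\end{lemma}

\begin{proof}
Cut $I_n(s)$ into $2^p$ equal blocks, where $p:=\lceil2D(n'-n)\rceil$. Their length $L$ is at least $\frac12r_n^2r_{n'}^{2D}$. Since $D<1$, we have $L/r_{n'}^2\to\infty$.

Fix a block, and let $J$ be the set of $u\in\T_{n'}$ for which $[u,u+3r_{n'}^2)$ lies in the block. Then $\#J\geq L/(2r_{n'}^2)$. Lemma~\ref{lem:spread} applies because $D<1\leq h_*$, and it gives $X_u(Q)\geq cr_n^{2/\beta}$ for every $u\in J$. So, for large $n$,
\[
  r_{n'}^{2-\gamma a}\sum_{u\in J}X_u(Q)\geq c\,r_n^{2+2/\beta}\,r_{n'}^{2D-\gamma a}\geq(n')^2 .
\]
By Lemma~\ref{lem:create}, $Q$ has an $a$-heavy subcube of level $n'$ at a time $s'=u+r_{n'}^2$ with $u\in J$. The interval $I_{n'}(s')$ lies in the block.

Keep one such interval in each block. A dyadic interval of level $j\in[2n,2n']$ contains at most a proportion $\max(2^{-(j-2n)},2^{-p})\leq2^{-D(j-2n)}$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(ii) and (iii)]
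Fix an outcome for which \eqref{eq:left} and Lemmas \ref{lem:persist}--\ref{lem:time} hold for all $K$, all $a\in\Ai$ and all rational $D$ allowed in those lemmas. This event has probability one and does not depend on $t$, $V$ or $h$.

\emph{Choice of parameters.} For (ii), take a sequence of pairs $(a,D)\in\Ai\times\Q$ allowed in Lemma~\ref{lem:space} and converging to $(h,\gamma h-2)$. For (iii), take pairs allowed in Lemma~\ref{lem:time} and converging to $(h,\gamma h/2)$. Once $K$ is chosen, each pair has a finite threshold such that, for all $n$ above it, the lemmas above apply to this pair, $a$-heavy cubes are fertile, and $D\geq n^{-1/2}$.

Let $n_0\geq4$ exceed the threshold of the first pair, and put $n_{k+1}:=n_k^2$. Run through the pairs, repeating each one until $n_k$ exceeds the threshold of the next. This gives a sequence $(a_k,D_k)$ with the same limit, such that $n_k$ always exceeds the threshold of $(a_k,D_k)$. The first pair $(a_0,D_0)$ does not depend on $n_0$, which we are free to take as large as needed.

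Suppose that $x\in\overline{Q^k}$ and $t\in[s_k,s_k+2r_{n_k}^2]$ for all $k\geq1$, where $Q^k\in\Di_{n_k}$ is $a_{k-1}$-heavy at time $s_k$. Then Lemma~\ref{lem:persist} gives
\begin{equation}\label{eq:exponent}
  \alpha_{X_t}(x)\leq\lim_{k\to\infty}\frac{\log\bigl(r_{n_k}^{a_{k-1}}/n_k\bigr)}{\log(n_kr_{n_k})}=h .
\end{equation}

\emph{Proof of (ii).} For large $n$, let $t_n\in\T_n$ be defined by $r_n^2\leq t-t_n<2r_n^2$. Choose a rational open ball $B$ with $\overline B\subset V$ and $X_t(B)>0$. Cover $B$ by finitely many dyadic cubes whose closures lie in $V$, and take $K>t$ large enough to include them.

By \eqref{eq:left}, there is $\varepsilon>0$ such that, for every large $n$, one of these cubes has mass at least $\varepsilon$ at time $t_n-r_n^2$. Since $\gamma a_0>2$, Lemma~\ref{lem:create} provides, for $n_0$ large, a cube of level $n_0$ that is $a_0$-heavy at time $t_{n_0}$ and whose closure lies in $V$. This is the root.

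Suppose that a cube of generation $k$ has level $n=n_k$ and is fertile at time $s=t_n$. The time $u:=t_{n'}-r_{n'}^2$ satisfies \eqref{eq:setting}. Lemma~\ref{lem:space} gives a $D_k$-spread family of subcubes of level $n_{k+1}$ that are $a_k$-heavy, hence fertile, at time $t_{n_{k+1}}$. These are its children.

By \eqref{eq:exponent}, the limit point $x$ of every branch satisfies $\alpha_{X_t}(x)\leq h$, and $x\in V$. Lemma~\ref{lem:cantor} with $\ell_k=n_k$ gives the measure $\nu$.

\emph{Proof of (iii).} Since $\mu\neq0$ and $X$ is right-continuous, there are an open ball $B$ and $\varepsilon\in(0,1)$ with $X_u(B)\geq\varepsilon$ for all $u\leq\varepsilon$. Cover $B$ by finitely many cubes of $\Di_0$, and take $K\geq2$ large enough to include them. For $n=n_0$ large, one of these cubes satisfies the hypothesis of Lemma~\ref{lem:create} with $a=a_0$ and $J=\T_n\cap[0,\varepsilon]$. We obtain a cube $Q^0\in\Di_{n_0}$ that is $a_0$-heavy at some time $s_0$.

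Take $I_{n_0}(s_0)$ as the root, labelled by $Q^0$. Apply Lemma~\ref{lem:time} repeatedly, with the pair $(a_k,D_k)$ at generation $k$, and label each child interval by the heavy cube that the lemma provides.

Along any branch, the intervals $I_{n_k}(s_k)$ shrink to a time $t>0$, and their labels are nested cubes that shrink to a point $x$. By \eqref{eq:exponent}, $\alpha_{X_t}(x)\leq h$. Lemma~\ref{lem:cantor} on the real line, with $\ell_k=2n_k$, gives the measure $\nu$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: spectrum of stable super-Brownian motion}\label{sec:final}

We work on the event of Proposition~\ref{prop:main}. The covers in part (i) give
\begin{equation}\label{eq:F}
  \dimH F(a,t)\leq\max(\gamma a-2,0)\qquad\text{for all }a\in\Ai\text{ and }t>0 .
\end{equation}

\medskip\noindent\textbf{Upper bounds.}
If $h<h_*$, then $E(h,X_t)\subset F(a,t)$ for every $a\in\Ai$ with $a>h$. Let $a\downarrow h$ in \eqref{eq:F} and in the second claim of Proposition~\ref{prop:main}(i). This proves the upper bounds in (a) and (b) for $h<h_*$, and the last assertion of (b).

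The only remaining case is $h=2/\beta<d$ in (a), where $\gamma h-2=h$. Let $b>h$. A maximal disjoint family of balls of radius $r_j$ and $X_t$-mass at least $r_j^b$ has at most $X^*r_j^{-b}$ members. Each point of $E(h,X_t)$ lies in the double of one of these balls for infinitely many $j$. Hence $\dimH E(h,X_t)\leq b$, and we let $b\downarrow h$.

\medskip\noindent\textbf{Lower bound in (a).}
Take $\nu$ from Proposition~\ref{prop:main}(ii). We claim that $\{x:\alpha_{X_t}(x)<h\}$ is $\nu$-null.

If $h>2/\gamma$, this set is the countable union of the sets $F(a,t)$ with $a\in\Ai$ and $a<h$. By \eqref{eq:F}, each has dimension less than $\gamma h-2$, so each is null. If $h=2/\gamma$, then $h\in\Ai$ and $F(h,t)\subset\limsup_jW_j$, where $W_j$ is a union of at most $3j^2$ balls of radius $r_j$. Thus $\nu(W_j)=O(j^{-2})$, and Borel--Cantelli proves the claim.

It follows that $E(h,X_t)\cap V$ has full $\nu$-measure. It is therefore non-empty, and its dimension is at least $\gamma h-2$.

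\medskip\noindent\textbf{Lower bound in (b).}
Take $\nu$ from Proposition~\ref{prop:main}(iii). For each $a\in\Ai$ with $a<h$, the set $\{t>0:F(a,t)\neq\emptyset\}$ has dimension at most $\gamma a/2<\gamma h/2$, so it is $\nu$-null. When $h=0$ there is nothing to exclude, since exponents are non-negative. Hence, for $\nu$-a.e.\ $t$, some point has exponent at most $h$ and no point has exponent less than $h$. So $\{t>0:E(h,X_t)\neq\emptyset\}$ has full $\nu$-measure. It is therefore non-empty, and its dimension is at least $\gamma h/2$. \qed

\begin{thebibliography}{99}\small

\bibitem{Bal} P.~Balan\c{c}a. Uniform multifractal structure of stable trees. arXiv:1508.00229, 2015.

\bibitem{BM} P.~Balan\c{c}a and L.~Mytnik. Singularities of stable super-Brownian motion. arXiv:1608.00792, 2016.

\bibitem{BV} V.~Beresnevich and S.~Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math. (2)}, 164(3):971--992, 2006.

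\bibitem{BBS} J.~Berestycki, N.~Berestycki, and J.~Schweinsberg. Beta-coalescents and continuous stable random trees. \emph{Ann. Probab.}, 35(5):1835--1887, 2007.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Daw} D.~A. Dawson. Measure-valued Markov processes. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XXI, 1991}, Lecture Notes in Math. 1541, pages 1--260. Springer, 1993.

\bibitem{DP} D.~A. Dawson and E.~A. Perkins. Historical processes. \emph{Mem. Amer. Math. Soc.}, 93(454), 1991.

\bibitem{Del} J.-F. Delmas. Path properties of superprocesses with a general branching mechanism. \emph{Ann. Probab.}, 27(3):1099--1134, 1999.

\bibitem{DLG05} T.~Duquesne and J.-F. Le~Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields}, 131(4):553--603, 2005.

\bibitem{EP} F.~Ekstr\"om and T.~Persson. Hausdorff dimension of random limsup sets. arXiv:1612.07110, 2016.

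\bibitem{Fle} K.~Fleischmann. Critical behavior of some measure-valued processes. \emph{Math. Nachr.}, 135:131--147, 1988.

\bibitem{FMW} K.~Fleischmann, L.~Mytnik, and V.~Wachtel. Optimal local H\"older index for density states of superprocesses with $(1+\beta)$-branching mechanism. \emph{Ann. Probab.}, 38(3):1180--1220, 2010.

\bibitem{Jaf} S.~Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields}, 114(2):207--227, 1999.

\bibitem{Kau} R.~Kaufman. Une propri\'et\'e m\'etrique du mouvement brownien. \emph{C. R. Acad. Sci. Paris S\'er. A-B}, 268:A727--A728, 1969.

\bibitem{Li} Z.~Li. \emph{Measure-Valued Branching Markov Processes}. Springer, 2011.

\bibitem{MP} L.~Mytnik and E.~Perkins. Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion. \emph{Ann. Probab.}, 31(3):1413--1440, 2003.

\bibitem{MW} L.~Mytnik and V.~Wachtel. Multifractal analysis of superprocesses with stable branching in dimension one. \emph{Ann. Probab.}, 43(5):2763--2809, 2015.

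\bibitem{PT} E.~A. Perkins and S.~J. Taylor. The multifractal structure of super-Brownian motion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 34(1):97--138, 1998.

\end{thebibliography}

\end{document}
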